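# A short proof of the Martens bound for higher rank Brill–Noether loci

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bajravani conjectured a Martens-type bound for the dimension of Brill–Noether loci of stable bundles on an arbitrary curve, and Asefi Nazarlou, Bajravani and Hitching proved it. We give a one-page proof, using only the standard description of the tangent space and a dimension count. The same argument determines when equality holds. It thereby strengthens their higher rank Mumford theorem.

## 1. Introduction

Let $C$ be a smooth complex projective curve of genus $g\ge 2$, with canonical bundle $K$. The moduli space $U(n,d)$ of stable bundles of rank $n$ and degree $d$ is smooth and irreducible of dimension $n^2(g-1)+1$. Let $B^k_{n,d}\subseteq U(n,d)$ be the locus where $h^0\ge k$, with its usual determinantal scheme structure. Put
$$\chi=d-n(g-1),\qquad k'=k-\chi .$$
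By Riemann–Roch, $B^k_{n,d}$ is also the locus where $h^1\ge k'$. Codimensions are always taken in the ambient moduli space.

**Theorem 1.** *Let $n\ge2$ and $k,k'\ge 2$. Every component $X$ of $B^k_{n,d}$ has codimension at least $k+k'$. Equivalently,*
$$\dim X\le n(n-1)(g-1)+d-2k+1. \tag{M}$$

The condition $k'\ge 2$ is automatic when $k\ge2$ and $d\le n(g-1)$. For larger $d$ it excludes only cases in which (M) is trivial or false; see §4.

### Previous results

Bajravani proved (M) in rank two for $3\le d\le 2g-2$, and treated $k=2$ in arbitrary rank [B, Theorems 3.1, 3.2]. He also gave a sharper rank two bound in a smaller range [B, Theorem 3.3]. He conjectured (M) for $n,k\ge3$ [B, Remark 4.5(b)].

The bound in arbitrary rank is the main result of Asefi Nazarlou, Bajravani and Hitching [ABH, Theorems 2.4 and 2.10]. Theirs is the only earlier proof I know. It treats two kinds of bundle.

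- A bundle is of *first type* if all its sections lie in one line subbundle. Here they use deformations of that subbundle and the classical Martens theorem.
- A bundle is of *second type* if it has a line subbundle with $h^0=1$. Here they construct a corank one subbundle with $h^0=1$, using a lemma of Feinberg and an existence theorem for stable quotients. They then estimate the kernel of the Petri map by a diagram chase, a filtration and the base point free pencil trick. They also use the theorem that no component of $B^k_{n,d}$ lies in $B^{k+1}_{n,d}$.

A separate induction on the rank, using Mumford's theorem and a parameter count for non-stable bundles, gives their generalized Mumford theorem [ABH, Theorem 3.2]. It says that (M) is strict for $d\le g-1$ if $C$ is not hyperelliptic, trigonal, bielliptic or a smooth plane quintic.

### What is new

The main contribution is the proof of Theorem 1 in §2. It keeps the division into two cases from [B, ABH], but needs none of the auxiliary results just listed. It rests on two observations.

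1. By Serre duality we may assume $h^0\le h^1$. Then two generically independent sections already give the Petri map large enough rank, and all other sections can be ignored.
2. A bundle of first type is the tensor product of a line bundle with many sections and a stable bundle with a section. Counting these needs only the trivial bound from the Abel map, in place of Martens' theorem.

Inspecting the proof also gives the equality case, which I have not found in the literature.

**Theorem 2.** *In Theorem 1, equality holds if and only if $k=2$ and $d=n(g-1)$. In particular, if $n,k\ge2$ and $d<n(g-1)$, then on every curve*
$$\dim B^k_{n,d}\le n(n-1)(g-1)+d-2k .$$

Thus for $n,k\geq 2$ the generalized Mumford theorem holds with no exceptional curves, and in a larger range of degrees. In §5 we also recover the tangent space estimate of [ABH, Theorem 2.4], although Theorems 1 and 2 do not need it.

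### Standard facts

We use two basic properties of Brill–Noether loci; see [GT, §2].

**(P)** If $V\in U(n,d)$ has $h^0(V)=a$, then $T_VB^a_{n,d}$ is the annihilator in $T_VU(n,d)=H^0(K\otimes V\otimes V^*)^*$ of the image of the Petri map
$$\mu_V\colon H^0(V)\otimes H^0(K\otimes V^*)\longrightarrow H^0(K\otimes V\otimes V^*).$$

**(D)** If $k,k'\ge1$, every component of $B^k_{n,d}$ has codimension at most $kk'$.

Only (P) is needed for Theorem 1.

## 2. Proof of Theorem 1

Call sections of a bundle *generically independent* if they are linearly independent over the function field $\mathbb C(C)$. The lemma below is the familiar injectivity of the Petri map on such sections; compare [B, Remark 4.5(c)] for the case $h^0=2$.

**Lemma.** *Let $X\subseteq U(n,d)$ be closed and irreducible, and let $V\in X$ be a point at which $h^0$ takes its minimum on $X$. If $V$ has $r$ generically independent sections, then*
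$$\operatorname{codim}X\ \ge\ \operatorname{rk}\mu_V\ \ge\ r\,h^1(V).$$

*Proof.* With $a=h^0(V)$ we have $X\subseteq B^a_{n,d}$, so (P) gives the first inequality. The $r$ sections define an injection $\mathcal O_C^{\oplus r}\to V$. Tensoring with $K\otimes V^*$ and taking global sections embeds $H^0(K\otimes V^*)^{\oplus r}$ in the image of $\mu_V$. ∎

Taking $r=1$ gives, for every degree $e$, the well-known bound (cf. [S])
$$\operatorname{codim}B^1_{n,e}\ \ge\ 1-e+n(g-1). \tag{1}$$

For line bundles we need only that, if $a\ge2$ and $B^a_{1,\ell}\neq\emptyset$, then
$$\ell\ge a\qquad\text{and}\qquad \dim B^a_{1,\ell}\le \ell-a+1. \tag{2}$$
Indeed, subtracting $a-2$ points leaves a pencil of degree $\ell-a+2$, and this degree is at least $2$ because $C$ is not rational. The second inequality holds because the fibres of the Abel map $\operatorname{Sym}^\ell C\to\operatorname{Pic}^\ell C$ over $B^a_{1,\ell}$ have dimension at least $a-1$.

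*Proof of Theorem 1.* The isomorphism $V\mapsto K\otimes V^*$ identifies $B^k_{n,d}$ with $B^{k'}_{n,\,2n(g-1)-d}$ and exchanges $k$ and $k'$. So we may assume $k\le k'$, that is, $\chi\le 0$.

Let $X^\circ\subseteq X$ be the dense open set on which $h^0$ is minimal. Let $a$ and $b=a-\chi$ be the values of $h^0$ and $h^1$ there. Then $2\le a\le b$ and $a+b\ge k+k'$, so it suffices to show that $\operatorname{codim}X\ge a+b$.

**Case 1: some $V\in X^\circ$ has two generically independent sections.** The Lemma gives
$$\operatorname{codim}X\ \ge\ \operatorname{rk}\mu_V\ \ge\ 2b\ \ge\ a+b. \tag{3}$$

**Case 2: no $V\in X^\circ$ has two generically independent sections.** Then the sections of each $V\in X^\circ$ lie in a line subbundle $M\subset V$. So $h^0(M)=a$, and the stable bundle $V\otimes M^{-1}$ has a nonzero section. By (2) and stability, $a\le\deg M<d/n$. Hence $X^\circ$ is covered by the images of the finitely many morphisms
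$$\tau_\ell\colon B^a_{1,\ell}\times B^1_{n,\,d-n\ell}\longrightarrow U(n,d),\qquad (M,E)\longmapsto M\otimes E\qquad (a\le \ell<d/n).$$
For some $\ell$, the source of $\tau_\ell$ therefore has dimension at least $\dim X$. Since $\dim U(n,d-n\ell)=\dim U(n,d)$, the bounds (1) and (2) give
$$\operatorname{codim}X\ \ge\ (1-\chi+n\ell)-(\ell-a+1)\ =\ b+(n-1)\ell\ \ge\ a+b. \tag{4}$$
This proves Theorem 1. ∎

## 3. Proof of Theorem 2

The condition "$k=2$ and $d=n(g-1)$" means $k=k'=2$. In that case $kk'=k+k'$, so equality holds by (D).

Conversely, suppose $\operatorname{codim}X=k+k'$, and keep the normalization and notation of §2. Then $a=k$ and $b=k'$, and all the inequalities used in (3), or in (4), are equalities.

In Case 2 this forces $\ell=a$ and $\dim B^a_{1,a}=1$. The preimage of $B^a_{1,a}$ in $\operatorname{Sym}^aC$ then has dimension $a$, so every effective divisor of degree $a$ has $h^0\ge a$. Subtracting $a-2$ points gives $h^0(p+q)\ge2$ for all $p,q\in C$. But $g\ge2$, so two general points impose independent conditions on $H^0(K)$, and Riemann–Roch gives $h^0(p+q)=1$. So Case 2 does not occur.

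In Case 1 we get $a=b$ and $\operatorname{rk}\mu_V=2b$. Let $s_1,s_2$ be generically independent sections of $V$, and put $H=H^0(K\otimes V^*)\ne0$. Then
$$\operatorname{im}\mu_V=(s_1\otimes H)\oplus(s_2\otimes H).$$
By the Lemma, $V$ does not have three generically independent sections. So any $s\in H^0(V)$ can be written as $f_1s_1+f_2s_2$ with $f_i\in\mathbb C(C)$. For $t\in H$, the element
$$s\otimes t=s_1\otimes f_1t+s_2\otimes f_2t$$
lies in $\operatorname{im}\mu_V$, so $f_1t,f_2t\in H$. Thus multiplication by $f_i$ is an endomorphism of $H$. It has an eigenvector, so $f_i$ is constant. Hence $s_1,s_2$ span $H^0(V)$, and $k=k'=2$.

Finally, if $k\ge2$ and $d<n(g-1)$, then $k'>k\ge2$, so (M) holds and is strict. ∎

## 4. The hypothesis $k'\ge2$ loses nothing

Theorem 2.10 of [ABH] asserts (M) for components whose general member is of second type, in the range
$$g\ge3,\qquad 3\le d\le 2n(g-1)-3,\qquad 2\le k\le n+d/2 .$$
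As printed, this range allows $k'\le1$. Those cases are settled as follows.

- If $k'\le0$, then $B^k_{n,d}=U(n,d)$. So (M) holds trivially if $k+k'\le0$, and is false otherwise.
- If $k'=1$, then by (D) every component has codimension at most $k<k+k'$. So (M) fails for every component.

Theorem 1 therefore contains every nontrivial case with $n,k\geq 2$ in which (M) is true.

The second type assumption does not remove the false cases. Take $g=4$, $n=k=2$ and $d=8$, which lie in the printed range. Then $B^2_{2,8}=U(2,8)$ has dimension $13$, while the right side of (M) is $11$.

To see that the general member is of second type, apply the Lemma with $X=U(2,8)$ and $r=1$. It shows that a general $V$ has $h^1=0$, hence $h^0=2$. The count (4), which does not use $a\le b$, shows that such bundles of first type have codimension at least $2$. So a general $V$ has two generically independent sections, and the line subbundle spanned by either has $h^0=1$.

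Thus [ABH, Theorem 2.10] should be read with the hypothesis $k'\ge2$. Its proof uses that hypothesis implicitly when passing to the Serre dual.

## 5. The tangent space estimate for bundles of first type

The map $\tau_\ell$ also explains the finer estimate of [ABH, Theorem 2.4]: its right side is the dimension of the tangent space to the source of $\tau_\ell$.

**Proposition 3.** *Let $k\ge1$, and let $X\subseteq B^k_{n,d}$ be an irreducible closed subvariety, with its reduced structure. Suppose that a general $V\in X$ has $h^0(V)=k$ and $H^0(V)=H^0(M)$ for a line subbundle $M\subset V$ of degree $\ell$. Then at every $V\in X$ with these properties,*
$$\dim X\le\dim T_VX\le n(n-1)(g-1)+d-n\ell+\dim T_MB^k_{1,\ell}.$$

*Proof.* Put $E=V\otimes M^{-1}$. Any map $M\to V$ sends a nonzero section of $M$ into $H^0(V)=H^0(M)$, so it factors through $M$. Hence $h^0(E)=1$ and $\mu_E$ is injective. By (P),
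$$\dim T_EB^1_{n,\,d-n\ell}=n(n-1)(g-1)+d-n\ell .$$
It now suffices to lift the inclusion $X\to U(n,d)$ through $\tau_\ell$ (with $a=k$), étale locally at $V$, sending $V$ to $(M,E)$. Such a lift is necessarily injective on tangent spaces.

Take an étale neighbourhood $S$ of $V$ in $X$ with a universal bundle $\mathcal V$ on $C\times S$. It is reduced, and we shrink it as needed. We may assume $h^0(\mathcal V_t)=k$ for all $t\in S$. By cohomology and base change, $\mathcal V$ then has a section $\sigma$ that is not identically zero on any fibre.

The zero scheme $Z$ of $\sigma$ is finite over $S$. Its fibre has length $\ell$ at $V$ and at general points of $S$, hence everywhere near $V$ by semicontinuity. As $S$ is reduced, $Z$ is flat over $S$, so it is a relative Cartier divisor. Thus $\sigma$ defines a line subbundle $\mathcal M=\mathcal O(Z)\subset\mathcal V$ extending $M$. We have $h^0(\mathcal M_t)\ge k$ for general $t$, and so for all $t$. The required lift is $t\mapsto(\mathcal M_t,\ \mathcal V_t\otimes\mathcal M_t^{-1})$. ∎

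## References

Statement numbers refer to the arXiv versions.

[ABH] P. Asefi Nazarlou, A. Bajravani and G. H. Hitching, *Martens and Mumford theorems for higher rank Brill–Noether loci*, arXiv:2412.12719 (2024).

[B] A. Bajravani, *Bounds on the dimension of the Brill–Noether schemes of rank two bundles*, Ann. Mat. Pura Appl. 199 (2020); arXiv:1906.09177.

[GT] I. Grzegorczyk and M. Teixidor i Bigas, *Brill–Noether theory for stable vector bundles*, in *Moduli Spaces and Vector Bundles*, London Math. Soc. Lecture Note Ser. 359, Cambridge Univ. Press, 2009; arXiv:0801.4740.

[S] N. Sundaram, *Special divisors and vector bundles*, Tôhoku Math. J. 39 (1987), 175–213.
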